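\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\hH}{\widehat H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rk}{\operatorname{rk}}

\title[Involutions of Enriques surfaces]{On the Topological Classification of Smooth and Locally Linear Involutions of Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the topological classification of real Enriques surfaces to involutions which are not assumed to respect any complex structure. Every smooth involution of a homology Enriques surface has the homological type and the fixed set of a holomorphic or antiholomorphic involution. In particular, those which reverse the positive cone have exactly the 87 classical topological types of fixed sets (Theorem 11). Locally linear involutions with the homological type of a real structure have exactly 94 types (Theorem 12). The seven new types occur on the Enriques surface itself, and are not smoothable for any smooth structure.
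\end{abstract}

\maketitle

The purpose of this note is to find out how much of the topological classification of real Enriques surfaces depends on the complex structure, and how much on the smooth structure.

\smallskip

As in Nikulin's paper \cite{N2}, $T_g$ is the closed orientable surface of genus $g$, and $U_g$ is the non-orientable surface doubly covered by $T_g$. Thus $U_0$ is the projective plane, $U_1$ is the Klein bottle, and $\chi(U_g)=1-g$. The number of non-orientable components of a surface is denoted by $s_{nor}$.

The classification of the real parts of real Enriques surfaces was begun in \cite{N2}, with a preliminary list of 59 types and 21 undecided ones. Degtyarev and Kharlamov found the final list, which completes and amends these.

\begin{theorem}[\cite{DK1}]\label{DK}
The real parts of real Enriques surfaces have exactly the following $87$ topological types.

\smallskip\noindent
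$s_{nor}=0$: \ $kT_0$ $(0\le k\le5)$; \ $T_1\amalg kT_0$ $(0\le k\le4)$; \ $2T_1$.

\smallskip\noindent
$s_{nor}=1$: \ $U_g$, $U_g\amalg T_0$, $U_g\amalg T_1$ $(g=1,3,5,7,9)$; \
$U_1\amalg kT_0$, $U_3\amalg kT_0$, $U_1\amalg T_1\amalg(k-1)T_0$ $(2\le k\le5)$; \
$U_5\amalg2T_0$, $U_3\amalg T_1\amalg T_0$.

\smallskip\noindent
$s_{nor}=2$: \ $U_g\amalg U_{g'}$ $(g+g'=0,2,\dots,10)$; \
$2U_0\amalg kT_0$, $2U_1\amalg kT_0$, $U_2\amalg U_0\amalg kT_0$ $(1\le k\le4)$; \
$U_4\amalg U_0\amalg T_0$, $U_3\amalg U_1\amalg T_0$, $2U_2\amalg T_0$, $2U_1\amalg T_1$.

\smallskip\noindent
$s_{nor}=3$: \ $U_1\amalg2U_0\amalg kT_0$ $(0\le k\le3)$; \ $U_3\amalg2U_0$, $U_2\amalg U_1\amalg U_0$.

\smallskip\noindent
$s_{nor}=4$: \ $4U_0\amalg kT_0$ $(0\le k\le2)$.
\end{theorem}

The distribution of the components between the two halves, and then the deformation classes, were determined in \cite{DK2}, \cite{De}, \cite{DIK}. These authors also developed topological proofs of the prohibitions. They apply to \emph{flexible} real Enriques surfaces, whose fixed surface is assumed to have anti-isomorphic tangent and normal bundles. We assume nothing about the normal bundle. Holomorphic involutions of Enriques surfaces were classified by Ito and Ohashi \cite{IO}. For a single smooth involution of a K3 surface, the fixed set has been studied by means of the adjunction inequality in \cite{BK}, \cite{FL} and \cite[Proposition 3.2]{Ba}; our Lemma \ref{K3} is essentially that argument.

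We begin with the method. The two classification theorems are stated and proved at the end of the note.

\medskip

Let $X$ be a closed connected oriented topological $4$-manifold with $H_1(X;\Z)=0$, whose lattice $L=H^2(X;\Z)$ is even of signature $(3,19)$. If $\tau$ is a free involution of $X$, we call $Y=X/\tau$ a \emph{homology Enriques surface}. Let $\omega$ be the non-zero element of $H^1(Y;\F)$. All involutions below are locally linear. They preserve orientation, since the signature is not zero. We identify homology and cohomology by Poincar\'e duality. A \emph{root} is a vector of square $-2$.

For an involution $\phi$ of $X$ put
$$\hH^0(\phi)=L^\phi/(1+\phi)L,\qquad \hH^1(\phi)=L^{-\phi}/(1-\phi)L .$$
Since $L$ is unimodular, $(1\pm\phi)L=2(L^{\pm\phi})^*$. So the form induces non-degenerate pairings mod $2$ on these spaces. We use the invariants $(r,a,\delta)$ of \cite{N1}: $r=\rk L^\phi$, $(L^\phi)^*/L^\phi\cong(\Z/2)^a$, and $\delta=0$ if $v\cdot\phi v$ is always even, $\delta=1$ otherwise. Then $\dim\hH^0(\phi)=r-a$ and $\dim\hH^1(\phi)=22-r-a$. Let $s_\phi\in L/2L$ be the class of the two-dimensional part of $X^\phi$. The Lefschetz formula, the $G$-signature theorem and Arnold's lemma (see \cite{Br}, \cite[\S14B]{Wa}) give
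\begin{equation}\label{std}
\chi(X^\phi)=2r-20,\qquad X^\phi\cdot X^\phi=2\sign L^\phi+16,\qquad v\cdot\phi v\equiv v\cdot s_\phi \pmod 2 .
\end{equation}
If $\phi$ is free, then $r=10$, $\sign L^\phi=-8$ and $\delta=0$. Also $a=10$, because $\hH^0(\phi)$ survives in arbitrarily high degrees in the spectral sequence of the covering, and so must vanish. In particular $L^\tau=(1+\tau)L=E(2)$, where $E=H^2(Y;\Z)/\mathrm{Tors}$ is even unimodular of signature $(1,9)$. We identify $E$ with $L^\tau$ as a group and write $\la v,w\ra=\frac12v\cdot w$ for its form.

Let $\theta$ be an involution of $Y$, and let $\sigma$ and $\sigma'=\tau\sigma$ be its liftings to $X$. The \emph{homological type} of $\theta$ is the isomorphism class of the action on $L$ of the group $\Gamma=\{1,\tau,\sigma,\sigma'\}$, with $\tau$ distinguished. The fixed set $Y^\theta$ is the disjoint union of the \emph{halves} $Y_\sigma=X^\sigma/\tau$ and $Y_{\sigma'}=X^{\sigma'}/\tau$. We say that $\theta$ is \emph{of real type} if $\Gamma\cong(\Z/2)^2$ and both $L^\sigma$ and $L^{\sigma'}$ are hyperbolic, that is, of signature $(1,r-1)$. In this case $E^\theta$ is negative definite. The name is justified by a consequence of the Torelli theorem.

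\begin{theorem}[{\cite[Theorem 2]{N2}}]\label{Tor}
An action of $\Gamma\cong(\Z/2)^2$ on $L$ with $L^\tau\cong E(2)$ and with $L^\sigma$, $L^{\sigma'}$ hyperbolic is the homological type of a real Enriques surface.
\end{theorem}

So every involution of real type has an algebraic \emph{model}, and we have to compare the two fixed sets. This divides into three problems.

\smallskip
(A) To find what the homological type says about $Y^\theta$.

(B) To find what is added by smoothness.

(C) To realize the remaining topological types by locally linear involutions.

\bigskip
\noindent\textbf{Problem (A).}
Until the end of Problem (B) we assume that $\Gamma\cong(\Z/2)^2$ and that $\theta$ is smooth or of real type. The first two lemmas are largely standard; compare \cite{Ed}, \cite{DIK}.

\begin{lemma}\label{or}
\textup{(a)} For $1\ne\phi\in\Gamma$, the set $X^\phi$ is finite or is an orientable surface. If $L^\phi$ is hyperbolic, there are no isolated fixed points. If moreover $r(\phi)=10$, the manifold $X/\phi$ is not spin.

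\textup{(b)} If $\theta$ is of real type, then $w_1(Y^\theta)=\omega|_{Y^\theta}$. If $\sigma$ has an isolated fixed point, then the surface components of $Y_{\sigma'}$ are orientable.
\end{lemma}

\begin{proof}
Since $H^1(X;\F)=0$ and $w_2(X)=0$, the equivariant class $w_2^\Gamma(X)$ comes from a unique $Q\in H^2(\Gamma;\F)$. We view $Q$ as a quadratic form on $\Gamma$. Restricting to a fixed point of $\phi$, we get $Q(\phi)=0$ if the point is isolated and $Q(\phi)=1$ if it lies on a fixed surface. So the two kinds of points do not occur together.

Let $B$ be a surface component of $X^\phi/\tau$, with normal bundle $\nu$ in $Y$. On $B\times B\Z/2$ the equivariant tangent bundle is $TB\oplus(\nu\otimes\ell)$, where $u=w_1(\ell)$ generates $H^1(B\Z/2;\F)$. The term of its class $w_2$ which is linear in $u$ is $w_1(\nu)u=w_1(B)u$. Comparing with the same term of $Q$, we get
\begin{equation}\label{w1}
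w_1(B)=\bigl(Q(\tau)+Q(\sigma)+Q(\sigma')\bigr)\,\omega|_B .
\end{equation}
In particular $X^\phi$ is orientable.

Let $L^\phi$ be hyperbolic. If $X^\phi$ is finite, \eqref{std} gives $r=10$ and then $X^\phi=\emptyset$. Thus $X/\phi$ is a manifold of signature $2-r$. Its Kirby--Siebenmann invariant is zero. This is clear in the smooth case. For real type, $X/\phi$ is a double cover of the manifold $X/\Gamma$ branched along a locally flat surface; a tubular neighbourhood of the surface is smooth \cite[\S9.3]{FQ}, and the invariant of the exterior is doubled (this argument is from \cite{KV}). Rokhlin's theorem now gives the last claim of (a).

If $\phi$ is free, $w_2(X/\phi)$ is the image of $Q|_{\la\phi\ra}$, so $Q(\phi)=1$ by (a). Hence $Q(\phi)=1$ whenever $L^\phi$ is hyperbolic, and (b) follows from \eqref{w1}.
\end{proof}

\begin{lemma}\label{loc}
Let $1\ne\phi\in\Gamma$ and $F=X^\phi\ne\emptyset$. Then $\hH^1(\phi)\cong H^1(F;\F)$. Suppose $F$ is a surface with components $F_1,\dots,F_s$. Let $P=\F^s$ be the corresponding permutation module, and $P_0\subset P$ the vectors with sum zero. Then there is an isomorphism
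$$\hH^0(\phi)\cong P/(1,\dots,1)\ \oplus\ P_0,\qquad v\mapsto\bigl(\mathrm{wt}(v),\,(v\cdot F_i)_i\bigr).$$
Here $\mathrm{wt}(F_i)$ is the $i$-th basis vector, and $\mathrm{wt}$ vanishes on classes pulled back from $X/\phi$. Both isomorphisms commute with $\tau$.
\end{lemma}

\begin{proof}
The Borel spectral sequence for $H^*_\phi(X;\Z)$ has rows $0,2,4$, and it degenerates because there is a fixed point. In high degrees $H^*_\phi(X;\Z)=H^*(F\times B\Z/2;\Z)$. In odd degrees this is the first claim.

In even degrees the right side is $H^0(F;\F)\oplus H^2(F;\F)=P\oplus P$. The space $\hH^0(\phi)$ is the kernel of integration over $X$, divided by the constants. The equivariant class of a point of $F_i$ gives the $i$-th basis vector of $H^2(F;\F)$ and has integral $1$. The equivariant class of $F_i$ gives the $i$-th basis vector of $H^0(F;\F)$, since $F_i^2$ is even, and it has integral $0$. So the kernel is $P\oplus P_0$. Finally, an equivariant class pulled back from $X/\phi$ restricts to zero at every fixed point.
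\end{proof}

We shall use two consequences. No proper non-empty subsum of the $F_i$ lies in $(1+\phi)L$, and hence none lies in $2L$. For any even number of components, some $y\in L^\phi$ has odd product with exactly these components.

\begin{lemma}\label{empty}
Let $L^\phi$ be hyperbolic. Then $X^\phi=\emptyset$ if and only if $(r,a,\delta)=(10,10,0)$.
\end{lemma}

\begin{proof}
We have seen one direction. If $(r,a,\delta)=(10,10,0)$, all squares in $L^\phi=(1+\phi)L$ are divisible by $4$, so the form of $X/\phi$ is even. If $X^\phi\neq\emptyset$, then $H_1(X/\phi;\Z)=0$ and $X/\phi$ is spin. This contradicts Lemma \ref{or}.
\end{proof}

Now let $\theta$ be of real type. By Lemma \ref{or}, the non-orientable components of $Y_\sigma$ correspond to the $\tau$-invariant components of $X^\sigma$. Let $n(\sigma)$ be their number, and let $e(\sigma)$ be the number of those with even Euler characteristic. To \emph{move a handle} of a surface means to replace two components $B_1\#T_1$ and $B_2$ by $B_1$ and $B_2\#T_1$.

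\begin{proposition}\label{A}
The homological type of an involution of real type determines $Y^\theta$ up to moving handles. It also determines each half up to moving handles, except possibly when
\begin{equation}\label{exc}
Y_\sigma\ne\emptyset,\quad Y_{\sigma'}\ne\emptyset,\quad e(\sigma)=e(\sigma')=0,\quad\{n(\sigma),n(\sigma')\}=\{0,2\}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{empty} tells which halves are empty. For a non-empty half, \eqref{std} and Lemma \ref{loc} give its Euler characteristic and the number of components of $X^\sigma$. So it suffices to find $e(\sigma)$ and $n(\sigma)$; in case \eqref{exc} we only need the sum $n(\sigma)+n(\sigma')$.

For an $\F$-space $M$ with an involution, let $d(M)$ be the dimension of its Tate cohomology. This is the number of trivial summands of $M$. A free orientation reversing involution of $T_g$ is obtained from one of $T_0$ or $T_1$ by adding pairs of handles. So $d(H^1(T_g;\F))$ is $0$ for even $g$ and $2$ for odd $g$. The module $P$ is the sum of $n(\sigma)$ trivial modules and a free one. Lemma \ref{loc} therefore gives, for the action of $\tau$,
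\begin{equation}\label{dd}
d\bigl(\hH^1(\sigma)\bigr)=2e(\sigma),\qquad d\bigl(\hH^0(\sigma)\bigr)=2\,|n(\sigma)-1| .
\end{equation}
This leaves only the alternative $n(\sigma)\in\{0,2\}$, when $e(\sigma)=0$.

We next recover $H^2(Y;\F)$ from the lattice. Let $\Z^-$ be the twisted integers on $Y$. The spectral sequence of the covering identifies $\Lambda=H^2(Y;\Z^-)$ with the kernel of
$$d_3\colon L^{-\tau}\to H^3(\la\tau\ra;\Z^-)=\Z/2 .$$
Since $H^3(Y;\Z^-)=H_1(Y;\Z^-)=0$, this map is onto and $H^2(Y;\F)=\Lambda/2\Lambda$. By transfer, $\Lambda\supset(1-\tau)L$. Since $Y$ is not spin, $\Lambda$ contains a vector of square $2$ mod $4$. Now $L^{-\tau}\cong\mathbb U\oplus\mathbb U(2)\oplus E_8(2)$, where $\mathbb U$ is the hyperbolic plane. So exactly one of the four classes in $\hH^1(\tau)=\mathbb U/2\mathbb U$ consists of such vectors. Hence
\begin{equation}\label{Lam}
\Lambda\text{ is generated by }(1-\tau)L\text{ and all }v\in L^{-\tau}\text{ with }v^2\equiv2\pmod 4 .
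\end{equation}

Write $H^*_\theta=H^*_\theta(Y;\F)=H^*_\Gamma(X;\F)$. Let $u,x\in H^1(\Gamma;\F)$ have kernels $\la\tau\ra$ and $\la\sigma\ra$. The class $x$ restricts to $\omega$ on $Y$. By Lemma \ref{or}, its equivariant restrictions to the halves are
\begin{equation}\label{x}
x|_{Y_\sigma}=w_1,\qquad x|_{Y_{\sigma'}}=w_1+u .
\end{equation}

\emph{Suppose both halves are non-empty.} Then the Borel spectral sequence for $H^*_\theta$ degenerates. Indeed, rows $1$ and $4$ consist of permanent cycles, because of $x$ and the class of a fixed point. So does row $3$: a path joining the two halves, together with its image under $\theta$, is an invariant loop on which $\omega\ne0$, and its equivariant class extends the generator of $H^3(Y;\F)$. No differential hits rows $0$ or $1$, because $1$ and $x$ are independent over $\F[u]$ by \eqref{x}. Thus, with $d$ taken for the action of $\sigma$,
\begin{equation}\label{GM}
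\dim H^*(Y^\theta;\F)=4+d(\Lambda/2\Lambda).
\end{equation}
On the other hand $\dim H^*(Y_\sigma;\F)=\frac12\dim H^*(X^\sigma;\F)+2n(\sigma)=12-a(\sigma)+2n(\sigma)$. Therefore
$$n(\sigma)+n(\sigma')=\tfrac12\bigl(d(\Lambda/2\Lambda)+a(\sigma)+a(\sigma')\bigr)-10 .$$
With \eqref{dd} and \eqref{Lam}, this proves the proposition in this case. (For real Enriques surfaces the degeneration is in \cite{DK2}, \cite{MH}, and a formula for $s_{nor}$ is \cite[Theorem 3]{N2}.)

\emph{Suppose $Y_{\sigma'}=\emptyset$ and $e(\sigma)=0$.} We claim that $n(\sigma)>0$ if and only if $L^\sigma\cap L^{-\tau}$ contains a vector $v$ with $v^2\equiv2\pmod4$.

Recall that $w_2(Y)=\omega^2$. If $B$ is a component with odd Euler characteristic, then $B\cdot B\equiv\omega^2[B]=w_1^2[B]=1\pmod2$. So its preimage in $X$ is such a vector.

Conversely, let $v$ be given. Let $\Z_x$ be the integers with $\Gamma$ acting through $x$. The obstruction to extending $v$ to $H^2_\Gamma(X;\Z_x)$ lies in $H^3(\Gamma;\Z_x)$. It vanishes on $\la\tau\ra$ by \eqref{Lam}. It vanishes on $\la\sigma'\ra$ by \eqref{Lam} for the free involution $\sigma'$. The group $H^3(\Gamma;\Z_x)$ is killed by $2$, so it embeds in the kernel of $Sq^1+x$ on $H^3(\Gamma;\F)$. This kernel has the basis $x^3,xu^2$, and it is detected on $\la\tau\ra$ and $\la\sigma'\ra$. Hence $v$ extends. Let $z\in H^2_\theta$ be the reduction of an extension. Then $\int_Yx^2z=w_2(Y)\cdot z=v^2/2=1$ in $\F$. If $Y^\theta$ were orientable, $x$ would vanish on it by \eqref{x}, and $x^2z$ would be killed by a power of $u$. This is impossible, since $\int_Y\colon H^*_\theta\to\F[u]$ is $\F[u]$-linear.
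\end{proof}

\bigskip
\noindent\textbf{Problem (B).}
Let $X$ be smooth. By Morgan and Szab\'o \cite{MS}, the Seiberg--Witten invariant of the spin structure on a smooth spin $4$-manifold with the rational cohomology ring of a K3 surface is odd. So diffeomorphisms of $X$ preserve the orientation of positive $3$-planes in $L\otimes\R$. Moreover, the adjunction inequality \cite{KM}, \cite{FS} and the evenness of $L$ give
\begin{equation}\label{adj}
\Sigma^2\le-\chi(\Sigma)
\end{equation}
for every smooth connected oriented surface $\Sigma\subset X$ other than a null-homologous sphere.

\begin{lemma}\label{K3}
Let $\theta$ be smooth, $\phi\in\Gamma$, and $L^\phi$ hyperbolic. Then every component $F_i$ of $X^\phi$ has $F_i^2=-\chi(F_i)$, and
$$X^\phi=\begin{cases}\emptyset,&(r,a,\delta)=(10,10,0),\\ 2T_1,&(r,a,\delta)=(10,8,0),\\
T_g\amalg kT_0,\ \ g=\frac{22-r-a}2,\ k=\frac{r-a}2,&\text{otherwise.}\end{cases}$$
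\end{lemma}

\begin{proof}
By \eqref{std}, $\sum F_i^2=20-2r=-\sum\chi(F_i)$. A null-homologous sphere would be the only component by Lemma \ref{loc}, and this equality excludes it. So \eqref{adj} is an equality for each $F_i$.

Suppose two components have positive genus. They are orthogonal vectors of non-negative square in a hyperbolic lattice, and they are non-zero mod $2$. So they are proportional and isotropic, and their sum lies in $2L$. By Lemma \ref{loc}, $X^\phi=2T_1$ and $(r,a,\delta)=(10,8,0)$. In all other non-empty cases $X^\phi=T_g\amalg kT_0$, and Lemma \ref{loc} gives $g$ and $k$.

It remains to exclude $X^\phi=T_2\amalg T_0$ when $\delta=0$. Let $C,R$ be the components, with $C^2=2$ and $R^2=-2$. The isotropic vectors $(C\pm R)/2$ have product $1$ and form a basis of $\hH^0(\phi)$. Since $\delta=0$, the function $v^2/2$ mod $2$ is defined on $\hH^0(\phi)$, and it is non-zero only on the class of $C$. As $\mathrm{wt}(C)\ne0$, no vector in this class is pulled back from $X/\phi$. So $X/\phi$ has an even form and $H_1=0$, which contradicts Lemma \ref{or}.
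\end{proof}

The next lemma will settle the case \eqref{exc}. It depends on the definiteness of $E^\theta$.

\begin{lemma}\label{roots}
Let $\theta$ be smooth and of real type, with $Y_\sigma=2U_0\amalg(b-1)T_0$ and $Y_{\sigma'}=b'T_0$, where $b,b'\ge1$. Then there are no roots $\varepsilon_1,\dots,\varepsilon_b\in L^\sigma$ such that the $2b$ vectors $\varepsilon_i,\tau\varepsilon_i$ are pairwise orthogonal, their sum is $s_\sigma$ mod $2$, and no proper non-empty subsum lies in $(1+\sigma)L$.
\end{lemma}

\begin{proof}
Suppose they exist. Let $\varepsilon'_j,\tau\varepsilon'_j$ $(1\le j\le b')$ be the classes of the components of $X^{\sigma'}$. The vectors $\rho_i=(1+\tau)\varepsilon_i$ and $\rho'_j=(1+\tau)\varepsilon'_j$ are roots of $E^\theta$, and each of the two families is orthogonal. Since $\tau\varepsilon'_j=\sigma\varepsilon'_j$, we have
\begin{equation}\label{even}
\la(1+\tau)y,\rho'_j\ra=2\,y\cdot\varepsilon'_j\qquad\text{for all }y\in L^\sigma .
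\end{equation}
So $\la\rho_i,\rho'_j\ra$ is even. As $E^\theta$ is definite, either $\rho_i\perp\rho'_j$ or $\rho_i=\pm\rho'_j$. For any $v=(1+\tau)y\in E$, \eqref{std} gives
\begin{equation}\label{char}
\la v,\theta v\ra=y\cdot\sigma y+y\cdot\sigma'y\equiv\Bigl\la v,\sum\rho_i+\sum\rho'_j\Bigr\ra\pmod2 .
\end{equation}

Put $m=b+b'-1$, so that $Y^\theta=2U_0\amalg mT_0$. By \eqref{GM}, $d(H^2(Y;\F))=2m+2$. The class $\omega^2$ and the class of a component $U_0$ span a non-degenerate plane fixed by $\theta$. Its orthogonal complement is isomorphic to $(\omega^2)^\perp/\omega^2=E/2E$. So $d(E/2E)=2m$. The trace of $\theta$ on $E$ is also $\chi(Y^\theta)-2=2m$. These two numbers are the sum and the difference of the dimensions of the two Tate cohomology groups of $E$. Hence $E^{-\theta}=(1-\theta)E$. This lattice has rank $5-m$ and discriminant $\pm2^{5-m}$.

We claim that there is at most one non-trivial relation
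$$\sum_{i\in I}\rho_i+\sum_{j\in J}\rho'_j\in(1+\theta)E .$$
For $i\ne k$, the hypothesis on subsums and the non-degeneracy of $\hH^0(\sigma)$ give $y\in L^\sigma$ having odd product with $\varepsilon_i,\varepsilon_k$ and even product with the other $2b-2$ vectors. Pair the relation with $(1+\tau)y\in E^\theta$ and use \eqref{even}. We see that $I$ contains both or neither of $i,k$. So $I$ is empty or full, and by symmetry so is $J$.

It now suffices to exclude $I$ empty and $J$ full. In that case $[Y_{\sigma'}]+c\,\omega^2\in(1+\theta)H^2(Y;\F)$ for some $c\in\F$. The equivariant class $\eta$ of $Y_{\sigma'}$ then satisfies
$$u\eta=c\,ux^2+c'u^2x+c''u^3$$
with $c',c''\in\F$. Restricting to a component $U_0\subset Y_\sigma$ and using \eqref{x}, we get $c=c'=c''=0$. But $u\eta$ restricts to $u^3$ at a point of $Y_{\sigma'}$. This proves the claim.

If $\rho_i=\pm\rho'_j$, we have a relation with $I=\{i\}$, $J=\{j\}$, so $b=b'=m=1$. By \eqref{char}, $\la v,\theta v\ra$ is always even. Then $E^{-\theta}(\frac12)$ is even unimodular of signature $(1,3)$, which is impossible.

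So the $m+1$ roots are pairwise orthogonal. Let $\theta_1$ be the product of $\theta$ and the reflections in these roots. By \eqref{char}, $\la v,\theta_1v\ra$ is always even. The lattice $K=E^{\theta_1}$ has rank $4$. It is the orthogonal complement of the lattice $M$ spanned by $E^{-\theta}$ and the roots, and $M$ has discriminant $\pm2^6$. If $v$ lies in the primitive closure of $M$, then $(1+\theta)v$ is an integral combination of the roots, and its coefficients are all even only if $v\in M$. By the claim, $M$ has index at most $2$ in its closure. So the discriminant of the $2$-elementary lattice $K$ is at least $2^4$, and $K=2K^*=(1+\theta_1)E$. Then $K(\frac12)$ is even, unimodular and definite of rank $4$, which is again impossible.
\end{proof}

\bigskip
\noindent\textbf{Problem (C).}
We show that handles can really be moved. Compressing a surface along Freedman's discs goes back to Rudolph \cite{Ru}. We use the following form of the disc embedding theorem \cite{FQ}, taken from \cite[Theorems 1.2, 1.6 and Proposition 1.10]{KPRT}. Here $\lambda$ and $\mu$ are the intersection and self-intersection numbers over the group ring, and $\mathrm{km}\in\Z/2$ is the Kervaire--Milnor invariant.

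\smallskip
($*$) \emph{In an oriented $4$-manifold with finite fundamental group, consider an immersed disc or sphere with $\mu=0$ and with an algebraically dual sphere. If $\mathrm{km}=0$, it is regularly homotopic rel boundary to a locally flat embedding with a geometrically dual immersed sphere. We have $\mathrm{km}=0$ if the dual has even square. If two such spheres in two manifolds have $\mathrm{km}=1$, their connected sum has $\mathrm{km}=0$.}
\smallskip

Let $\theta$ be of real type and $X$ simply connected. The manifold $Z=X/\Gamma$ contains the branch surface $B\cong Y^\theta$. Let $Z_0\subset Z$ be a compact connected submanifold of codimension zero whose boundary is transverse to $B$; we allow $Z_0=Z$. Let $W$ be the exterior of $B\cap Z_0$ in $Z_0$.

\begin{lemma}\label{move}
Let $B_1\ne B_2$ be components of $B$, let $T\subset B_1\cap\operatorname{int}Z_0$ be a torus with one hole, and let $t\in\pi=\pi_1(W)$ be its meridian. Assume that $\pi$ is finite, that the fundamental group of the normal circle bundle over $T$ maps into $\la t\ra$, and that $t^{\pm1}$ is conjugate in $\pi$ to a meridian of $B_2$. Then the surface obtained by moving the handle $T$ from $B_1$ to $B_2$ is the fixed set of a locally linear involution of the Enriques surface, of the same homological type as $\theta$. The group $\pi$ and its meridians do not change.
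\end{lemma}

\begin{proof}
We join the two components by a tube, and then cut them apart on the other side of the handle.

Choose an arc from an interior point of $T$ to $B_2$ along which the two meridians agree in $\pi$. Add a tube along it which identifies these meridians. We get a surface $B'$ whose exterior $W'$ again has fundamental group $\pi$. Let $D_0\subset W'$ be the cross-section disc of the tube. Compressing $B'$ along $D_0$ gives back $B$.

In general, the complement of a surface together with a compressing disc is the complement of the compressed surface together with an arc. Hence $\pi_1(W'\setminus D_0)\to\pi_1(W')$ is an isomorphism. So the meridian of $D_0$ is null-homotopic in $W'\setminus D_0$, and $D_0$ has a geometrically dual immersed sphere $g$.

Let $T'\subset B'$ be the genus one surface lying between $\partial D_0$ and $\partial T$. By the assumption on $T$, the section $\partial D_0$ of the normal circle bundle extends to a section over $T'$ which is trivial on fundamental groups: we correct any extension by powers of $t$ along the two generators of the handle. Glue this section to $D_0$ and push the result into $W'$. We get an embedded torus with one hole $D_1$, whose boundary is a push-off of $\partial T$ and whose fundamental group maps trivially to $\pi$.

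The normal field needed for compression along a push-off of a curve is the normal to the curve in $B'$. It is homotopic to the meridional direction. The latter extends over the section, and the former extends over $D_0$. So $D_1$ has a disjoint parallel copy which gives the compression framing on the boundary.

By the Hurewicz theorem, a lift of $D_1$ to the universal cover is homologous rel boundary to a lift of an immersed disc $D$. Thus $\lambda(D,D)=0$ relative to the compression framing, and $\lambda(D,g)=1$. After cusp homotopies, $D$ is correctly framed and $\mu(D)=0$.

Take the connected sum with $\CP$, and let $h$ be the class of a line. One of the duals $g$, $g+h$ has even square. By ($*$), $D$ is regularly homotopic in $W'\#\CP$ to an embedded disc $\bar D$ with a geometric dual. Compress $B'$ along $\bar D$. This moves the handle as required, and the exterior $V$ of the new surface has fundamental group $\pi$. Since $\lambda(h,\bar D)=0$, we can use the dual to make $h$ disjoint from $\bar D$. This gives $h\in\pi_2(V)$ with $\lambda(h,h)=1$.

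We now remove $h$. Represent it by an immersed sphere with $\mu=0$; it is its own algebraic dual. If $\mathrm{km}(h)=0$, embed it and blow it down. If $\mathrm{km}(h)=1$, take the connected sum with Freedman's fake $\overline{\mathbb{CP}}{}^2$. Its generator $k$ has $k^2=-1$ and is not represented by an embedded sphere, so $\mathrm{km}(k)=1$. By ($*$), the class $h+k$ is represented by an embedded sphere of square zero with a geometric dual, and we perform surgery on it. In both cases $\pi$ is unchanged.

All these modifications take place inside $Z_0$. By van Kampen's theorem they preserve $\pi_1(Z\setminus B)$ and its meridians. So the branched $\Gamma$-cover exists at every stage and is simply connected.

Let us follow its lattice. In the cover $X'$ branched along $B'$, the preimage of $D_0$ is a pair of spheres, and surgery on them gives $X$. Thus $L\cong N^\perp/N$, where $N\subset H_2(X';\Z)$ is their span. The spheres over $\bar D$ have the same classes. Indeed, such a sphere is the difference of two lifts of the disc, and the two lifts of $T'$ in this difference cancel. So after the compression the lattice is the orthogonal sum of $L$ and the span of the four lifts of $h$. The last step removes this summand. All identifications commute with $\Gamma$.

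The quotient of the final cover by $\tau$ has fundamental group $\Z/2$ and form $E$. It is not spin, its universal cover is spin, and its Kirby--Siebenmann invariant is zero (see Lemma \ref{or} and its proof). By \cite[Theorem C]{HK} these data determine the homeomorphism type, so it is homeomorphic to the Enriques surface.
\end{proof}

We check the hypotheses of Lemma \ref{move} by means of elliptic fibrations.

\begin{lemma}\label{ell}
Let $p\colon V\to\Delta$ be a real elliptic fibration with a real section, whose singular fibres are irreducible and nodal. Let the base be a sphere or a disc, divided by $\Delta(\R)$ into two discs $\Delta_\pm$. If some real fibre has a node with real branches, then $\pi_1(V\setminus V(\R))$ is abelian.
\end{lemma}

\begin{proof}
The space $V\setminus V(\R)$ is the union of $V_\pm=p^{-1}(\Delta_\pm)\setminus V(\R)$ along the $3$-manifold $M=p^{-1}(\Delta(\R))\setminus V(\R)$. Each $\pi_1(V_\pm)$ is a quotient of the group $\Z^2$ of a fibre.

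On one side of a real singular fibre, the fibres of $M$ are pairs of conjugate annuli. On the other side they are single annuli. Passing near two conjugate smooth points of the singular fibre joins both annuli to the single one. So $M$ is connected.

Near a node with real branches, let $\alpha$ be the class of a real circle on the first side and $\beta$ the vanishing cycle. Then $\alpha\cdot\beta=\pm1$, and the real circle on the second side has class $2\alpha\pm\beta$. The cores of the annuli therefore generate $\Z^2$, and $\pi_1(M)\to\pi_1(V_-)$ is onto. By van Kampen's theorem, $\pi_1(V\setminus V(\R))$ is a quotient of $\pi_1(V_+)$.
\end{proof}

A node with real branches is a saddle of $p|_{V(\R)}$. So there is one whenever $V(\R)$ has a component of negative Euler characteristic.

\medskip
\emph{First construction.} The types $U_2\amalg U_0\amalg kT_0$ $(1\le k\le4)$ and $U_4\amalg U_0\amalg T_0$ occur for real Enriques surfaces with $Y_{\sigma'}=\emptyset$; see \cite[Theorem 5]{N2} and \cite{DIK}. Then $X^\sigma$ consists of a surface $C$ of genus $g=2$ or $4$ and of spheres $R_i$.

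The indefinite lattice $L^{-\sigma}$ has rank $a+2g\ge a+3$, so it has a summand $\mathbb U$ \cite[Corollary 1.13.5]{N1}. A generic real period orthogonal to this summand gives a real K3 surface with Picard lattice $\mathbb U$. It has a real elliptic fibration with a real section and irreducible fibres. A small perturbation of its Weierstrass equation makes the singular fibres nodal. Real K3 surfaces with the same $(r,a,\delta)$ are deformation equivalent \cite{N1}, \cite{DIK}. So $A=\pi_1(X\setminus X^\sigma)$ is abelian by Lemma \ref{ell}.

Thus $A$ is the cokernel of the map $v\mapsto(v\cdot C,v\cdot R_1,v\cdot R_2,\dots)$ on $L$. As $C^2=2$ or $6$, there is $y$ with $y\cdot C=1$. The vectors $R_i$ and $2y+\sum(y\cdot R_i)R_i$ show that $2A=0$. By Lemma \ref{loc}, all meridians are then equal in $A$. So $A$ has order at most $2$ and is generated by the meridian of $C$.

Take $Z_0=Z$ and $B_1=C/\tau$. The group $\pi$ is an extension of $\Gamma$ by $A=\la t^2\ra$. The preimage of $\la\sigma\ra$ is $\la t\ra$, of order $2$ or $4$, so every meridian equals $t^{\pm1}$. For any torus with one hole $T\subset B_1$ we have $\omega|_T=0$, so the circle bundle over $T$ maps into $\la t\ra$. Hence Lemma \ref{move} applies, and it applies again to the result. Moving one or two handles to a sphere, we obtain
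$$2U_0\amalg T_1\amalg kT_0\ \ (0\le k\le3),\qquad U_2\amalg U_0\amalg T_1,\qquad 2U_0\amalg T_2 .$$

\emph{Second construction.} Let $J$ be a real rational elliptic surface with a real section, twelve nodal fibres, and $J(\R)=U_3\amalg T_0$. It is given by a generic real trigonal curve on the quadric cone with one oval on each side of the long component; see \cite{DIK}. Choose a smooth real fibre $f$ with connected real part, and a small invariant disc around its base point. Choose a coordinate $w$ on the base in which conjugation is $w\mapsto1/\bar w$ and the points $0,\infty$ lie in this disc.

The base change $z^2=w$ gives a K3 surface $X$. Let $\sigma$ and $\tau$ be the liftings of conjugation covering $z\mapsto1/\bar z$ and $z\mapsto-1/\bar z$. Then $\tau$ is free, and $\sigma'$ is the deck transformation, which is non-symplectic. We get an involution of real type with
$$Y_\sigma=U_3\amalg T_0,\qquad Y_{\sigma'}=T_1,\qquad Z=J/\mathrm{conj}.$$

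Let $V\subset J$ be the part over the complement of the small disc, and let $Z_0=V/\mathrm{conj}$. The real circle of the section is one-sided, so it lies in $U_3$, and so does $f(\R)$. The class $w_1(J(\R))$ is dual to $f(\R)$. Hence $V(\R)$ consists of the sphere $R$ and a torus with two holes $C$. We have $H_1(V;\Z)=0$. By Lemma \ref{ell}, $A=\pi_1(V\setminus V(\R))$ is the cokernel of $v\mapsto(v\cdot C,v\cdot R)$ on $H_2(V;\Z)$.

The group $H_2(V;\Z)$ maps onto $f^\perp/f=E_8$, in which $R$ is a root. So some $v$ has $v\cdot R=1$, and $A$ is generated by the meridian of $C$. Take a loop in $f$ which meets $f(\R)$ once, and multiply it by the boundary of the disc. This torus misses $R$ and meets $C$ twice. The two signs agree, because the orientation of $C$ does not extend across $f(\R)$. So $|A|\le2$, and $\pi=\la t\ra$ has order $2$ or $4$. Lemma \ref{move} applies and gives the type $U_1\amalg2T_1$.

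\bigskip

We can now state the results.

\begin{theorem}\label{smooth}
Let $\theta$ be any smooth involution of a smooth homology Enriques surface $Y$. Then there is an involution $\theta_0$ of a complex Enriques surface with the same homological type. It is antiholomorphic if $\theta$ reverses the positive cone of $H^2(Y;\R)$, and holomorphic otherwise. For every such $\theta_0$, the fixed sets of $\theta$ and $\theta_0$ are homeomorphic, half by half and with the same normal Euler numbers.

In particular, the fixed sets of smooth involutions which reverse the positive cone have exactly the $87$ types of Theorem \ref{DK}, and their decompositions into halves are exactly those of real Enriques surfaces.
\end{theorem}

\begin{proof}
The group $\Gamma$ preserves a positive $3$-plane in $L\otimes\R$ and acts on it by rotations. The element $\tau$ is a half-turn, whose axis lies in $E\otimes\R$.

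Suppose $\theta$ reverses the positive cone. Then $\sigma$ and $\sigma'$ reverse this axis, so they are half-turns. Hence $\sigma^2\ne\tau$ and $\theta$ is of real type. Theorem \ref{Tor} gives $\theta_0$. By Lemma \ref{K3}, the surfaces $X^\sigma$ for $\theta$ and for $\theta_0$ are homeomorphic. Moreover $X^\sigma$ and $n=n(\sigma)$ determine $Y_\sigma$. Indeed, $2T_1$ gives $T_1$ or $2U_1$. Otherwise there is at most one component of positive genus; it is $\tau$-invariant, and the other invariant components give copies of $U_0$.

By Proposition \ref{A}, the halves agree unless \eqref{exc} holds and $(n(\sigma),n(\sigma'))$ is $(2,0)$ for one involution and $(0,2)$ for the other. In that case $X^\sigma$ has components of even genus for one involution, and no invariant component for the other. So it consists of spheres, and so does $X^{\sigma'}$. Apply Lemma \ref{roots} to the involution with $(2,0)$. By Lemmas \ref{loc} and \ref{K3}, the components of $X^\sigma$ for the other involution form a system of roots of the forbidden kind. This is a contradiction.

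Suppose $\theta$ preserves the positive cone. If $\sigma^2=\tau$, then $\Gamma$ acts freely, and $X/\Gamma$ has $\chi=6$ and signature $-4$. It is then negative definite, although $\Gamma$ fixes a positive vector. So $\Gamma\cong(\Z/2)^2$. We may assume that $\sigma$ acts trivially on the $3$-plane, and then $L^{\sigma'}$ is hyperbolic.

By \eqref{std}, $X^\sigma\cdot X^\sigma=8-\chi(X^\sigma)$. By \eqref{adj} and Lemma \ref{loc}, $X^\sigma$ is not a surface, so it consists of $8$ points. Hence $\hH^1(\sigma)=0$ and $\delta(\sigma)=0$, and all squares in $L^{-\sigma}$ are divisible by $4$. Choose a generic positive vector in $L^\Gamma\otimes\R$ and a generic positive plane in $(L^\sigma\cap L^{-\tau})\otimes\R$. A lattice vector orthogonal to both lies in $L^{-\sigma}$, so it is not a root. By the surjectivity of the period map and the Torelli theorem, they are the K\"ahler class and the period of a K3 surface on which $\Gamma$ acts holomorphically. The involution $\tau$ is free there, since it is non-symplectic with invariants $(10,10,0)$. This gives $\theta_0$.

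For both involutions $Y_\sigma$ consists of four points. The surface $X^{\sigma'}$ is given by Lemma \ref{K3}, and its quotient by $\tau$ is orientable by Lemma \ref{or}. This determines $Y_{\sigma'}$ unless $X^{\sigma'}=2T_1$. In that case the tori are interchanged if and only if $\tau$ acts non-trivially on $\hH^1(\sigma')=H^1(X^{\sigma'};\F)$.

In all cases the normal Euler numbers are given by Lemma \ref{K3}.
\end{proof}

\begin{theorem}\label{top}
The fixed sets of locally linear involutions of real type on homology Enriques surfaces have exactly $94$ topological types. These are the $87$ types of Theorem \ref{DK} and the following $7$ types.

\smallskip\noindent
$s_{nor}=1$: \ $U_1\amalg2T_1$.

\smallskip\noindent
$s_{nor}=2$: \ $2U_0\amalg T_1\amalg kT_0$ $(0\le k\le3)$; \ $U_2\amalg U_0\amalg T_1$, \ $2U_0\amalg T_2$.

\smallskip\noindent
All $94$ types occur on the Enriques surface. An involution of real type with one of the last $7$ fixed sets is not smooth for any smooth structure.
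\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{DK} and the two constructions. Non-smoothability follows from Theorem \ref{smooth}.

Let $\theta$ be of real type, and let $F_0$ be the real part of its model. By Proposition \ref{A}, $Y^\theta$ is obtained from $F_0$ by moving handles. If $s_{nor}\ge2$, inspection of Theorem \ref{DK} shows that we can leave the list only from $U_2\amalg U_0\amalg kT_0$, $U_4\amalg U_0\amalg T_0$ and $2U_2\amalg T_0$. These give exactly the six new types with $s_{nor}=2$.

If $s_{nor}\le1$, then \eqref{exc} does not hold, so handles move only inside the halves of $F_0$. By Lemma \ref{K3}, a component $T_1$ of $F_0$ is a whole half. Thus only halves $U_g\amalg cT_0$ with $c\ge1$ and odd $g\ge3$ matter. For $g=3$, the type $U_3\amalg kT_0$ gives $U_1\amalg T_1\amalg(k-1)T_0$, which is in the list, and $U_3\amalg T_1\amalg T_0$ gives $U_1\amalg2T_1$.

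It remains to exclude such a half of the model with $g\ge5$. This is part of the classification of halves in \cite{DIK}; here is a short argument. We would have $F_0=U_g\amalg T_0$ or $U_5\amalg2T_0$, and $\rk E^\theta=4+\chi(F_0)/2\le4$. Let $\varepsilon$ be a sphere in $X^\sigma$ over this half, and put $\rho=(1+\tau)\varepsilon$. By Lemma \ref{loc}, some $y\in L^\sigma$ has odd product with $\varepsilon$ and with $T_g$, and with no other component of $X^\sigma$. Then $z=(1+\tau)y\in E^\theta$ has $\la z,\rho\ra$ odd. The only even definite $2$-elementary lattices of rank at most $4$ are sums of copies of $A_1$, and $D_4$. So $E^\theta=D_4$ and $F_0=U_5\amalg2T_0$. The second sphere gives a root $\rho'\perp\rho$ with $\la z,\rho'\ra$ even, by the choice of $y$ or by the computation \eqref{even}. But orthogonal roots of $D_4$ are congruent mod $2D_4^*$. This is a contradiction.
\end{proof}

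The four types $2U_0\amalg T_1\amalg kT_0$ are exactly those among the 21 undecided types of \cite[Theorem 7]{N2} which do not occur for real Enriques surfaces. The same paper leaves open whether the action of $\Gamma$ on $L$ determines the topology of the halves. For real Enriques surfaces it does, by the deformation classification \cite{DIK}. Theorem \ref{smooth} extends this to all smooth involutions, and Theorem \ref{top} shows that it fails for locally linear ones. We do not classify the decompositions into halves in the locally linear case, nor locally linear involutions which are not of real type.

Finally, Theorem \ref{smooth} cannot be strengthened to a conjugacy between $\theta$ and $\theta_0$. The double cover of $S^4$ branched along the $3$-twist-spun trefoil is diffeomorphic to $S^4$ \cite{Pa}, and the group of its fixed knot maps onto $(\Z/2)^2\rtimes\Z$. Take the smooth involution with which the second construction begins, and form its equivariant connected sum with $n$ copies of this sphere at points of $Y_{\sigma'}$. The smooth manifold and the homological type do not change. The coordinate $z$ gives a homomorphism to $\Z$ which sends the meridians of $X^{\sigma'}$ to $\pm1$. So $\pi_1\bigl(X\setminus(X^\sigma\cup X^{\sigma'})\bigr)$ now maps onto $(\Z/2)^{4n}\rtimes\Z$, where $\Z$ acts through $\Z/3$, and its number of generators is unbounded in $n$. We get infinitely many topological conjugacy classes, while real Enriques surfaces form finitely many deformation classes.

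\end{document}
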